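\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}

\begin{document}

\title[Finite simple automorphic loops]{A short proof that finite simple automorphic loops are groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Automorphic loops are the loops whose inner mapping group consists of automorphisms. Johnson, Kinyon, Nagy and Vojt\v{e}chovsk\'y showed by computer that a simple automorphic loop is a group if its order is below $2500$, or if it is commutative and its order is below $2^{12}$. Yi recently proved the same for all finite orders. We give a short proof of the general result, in which the only substantial tool is Baer's theorem on Engel elements of finite groups.

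The proof rests on the fact that, in every automorphic loop, the element $m=(xy\cdot x^{-1})/y$ satisfies $vm\cdot m^{-1}=v$ for all $v$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a set with a multiplication and a neutral element $1$. It is a \emph{loop} if the \emph{translations} $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are permutations of $Q$ for all $x\in Q$. Permutations act on the right, and we put $x\backslash y=yL_x^{-1}$ and $y/x=yR_x^{-1}$. Juxtaposition binds more tightly than the dot, so $xy\cdot z$ means $(xy)z$.

The translations generate the \emph{multiplication group} $\mlt{Q}$. Its elements that fix $1$, such as $T_x=R_xL_x^{-1}$, are the \emph{inner mappings}, and they form the group $\inn{Q}$. We call $Q$ \emph{automorphic} when each of them is an automorphism of $Q$.

A \emph{subloop} is a nonempty subset closed under multiplication and both divisions, and $\langle X\rangle$ is the subloop generated by $X$. A subloop is \emph{normal} if $\inn{Q}$ preserves it. The loop $Q$ is \emph{simple} if $\{1\}$ and $Q$ are its only normal subloops, and \emph{solvable} if it has a subnormal series whose factors are abelian groups.

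The standard reference on loops is \cite{Br}.

\subsection{Simple automorphic loops}

The study of automorphic loops goes back to Bruck and Paige \cite{BP}, and a structure theory in the commutative case was developed by Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite{JKV}. Johnson, Kinyon, Nagy and Vojt\v{e}chovsk\'y \cite{JKNV} ruled out small non-associative simple automorphic loops by a computation in the libraries of primitive groups.

Grishkov, Kinyon and Nagy \cite{GKN} then settled the finite commutative case. They used the classification of finite simple groups and a theorem of Zel'manov and Kostrikin on Lie rings. Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV} settled the case of odd order. Finally, Yi \cite{Yi} obtained the following result, of which we give a new proof:

\begin{theorem}[Yi]\label{Th:Main}
Every finite simple automorphic loop is a group.
\end{theorem}

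The two main results of \cite{JKNV}, Theorems 1.1 and 1.2 there, are contained in:

\begin{corollary}\label{Cr:Main}
Simple automorphic loops of order less than $2500$ are associative, and so are simple commutative automorphic loops of order less than $2^{12}$. Every finite commutative automorphic loop is solvable, whether or not $2^{12}$ divides its order.
\end{corollary}

The proof in \cite{Yi} avoids the classification and, unlike ours, has been formally verified. It first treats multiplication groups with a regular normal subgroup, by means of a Lie ring and Engel's theorem, and then distinguishes three cases. Odd order is handled by Glauberman's $Z^*$-theorem and the Feit--Thompson theorem. Exponent two is handled in an appendix. The remaining case occupies three sections, and involves the Baer--Suzuki theorem, the solvable radical of $\inn{Q}$, and the inner mappings of odd order inverted by an involution. (For the last two cases we follow the outline given in that paper.)

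Our proof does not distinguish these cases. It needs no Lie rings, no $Z^*$-theorem, no Feit--Thompson theorem and no computation. Beyond elementary group theory we quote only Albert's characterization of simple loops and Baer's theorem on Engel elements, which is the original form of the Baer--Suzuki theorem. The savings come from Propositions \ref{Pr:Flat} and \ref{Pr:Conjugates}, which we have not seen elsewhere.

Several other ingredients are borrowed. Arguing with fixed points of inner mappings, as in Lemmas \ref{Lm:Assoc} and \ref{Lm:Shift}, is the method of \cite{BP}; compare also the two-point principle \cite[Lemma 2.2]{Yi}. Lemma \ref{Lm:AAIP} is due to \cite{JKNV}, and our proof of it is a variant of the one in \cite[Lemma 2.4]{Yi}. From \cite{Yi} we also take two ideas used in \S\ref{Sc:Normal}: to look for a normal subgroup of $\mlt{Q}$ with a nontrivial centralizer, and to obtain one from a left and a right translation of coprime orders.

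\subsection{An open problem}

Propositions \ref{Pr:Flat} and \ref{Pr:Conjugates} hold in all automorphic loops, but we can exploit them only in finite ones. We therefore leave open this part of \cite[Problem 1]{GKN}:

\begin{problem}
Must an infinite simple automorphic loop be a group?
\end{problem}

\subsection{Summary of content}

In \S\ref{Sc:Fixed} we derive the basic properties of automorphic loops from the definition. In \S\ref{Sc:Flat} we study the elements $x$ with $R_{x^{-1}}=R_x^{-1}$, which we call flat, and show that every nontrivial automorphic loop has a nontrivial flat element. If all flat elements of a finite automorphic loop have $p$-power order, then their right translations lie in the Fitting subgroup of the multiplication group, as we prove in \S\ref{Sc:Conj}. In \S\ref{Sc:Normal} we deal with flat elements of coprime orders and deduce Theorem \ref{Th:Main}.

\section{Fixed points of inner mappings}\label{Sc:Fixed}

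From now on $Q$ is an automorphic loop, $G=\mlt{Q}$ and $H=\inn{Q}$. For $f$, $g\in G$ we write $f^g=g^{-1}fg$ and $[f,g]=f^{-1}g^{-1}fg$. Since $H$ consists of automorphisms,
\begin{equation}\label{Eq:Aut}
    L_x^h=L_{xh},\qquad R_x^h=R_{xh}\qquad\text{for all }x\in Q,\ h\in H.
\end{equation}
We will use two facts without further mention. \emph{The common fixed points of any set of inner mappings form a subloop. An element of $G$ that fixes $1$ and $x$ commutes with $L_x$ and $R_x$.}

For instance, $T_x$ fixes $1$ and $x$, so $L_x$ commutes with $T_x$ and hence with $R_x=T_xL_x$. This is the \emph{flexible law} $xy\cdot x=x\cdot yx$.

\begin{lemma}\label{Lm:Assoc}
If two of $a$, $b$, $c\in Q$ are held fixed, the values of the third that satisfy $ab\cdot c=a\cdot bc$ form a subloop. If this equation holds for all $a$, $b$, $c$ in a subset $X$ of $Q$, then $\langle X\rangle$ is a group.
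\end{lemma}
\begin{proof}
The equation says that $a$ is fixed by $R_bR_cR_{bc}^{-1}$. It also says that $b$ is fixed by $L_aR_cL_a^{-1}R_c^{-1}$, and that $c$ is fixed by $L_bL_aL_{ab}^{-1}$. These three mappings are inner, which proves the first claim. For the second, extend the equation from $X$ to $\langle X\rangle$ one variable at a time.
\end{proof}

By flexibility we may take $X=\{x\}$. Thus $\langle x\rangle$ is a cyclic group, and the powers and the order of $x$ have their usual meaning.

\begin{lemma}\label{Lm:Shift}
Let $x\in Q$ and $f\in G$ satisfy $1f=x^i$ and $xf=x^{i+1}$ for some integer $i$. Then $f$ commutes with $L_a$ and $R_a$ for every $a\in\langle x\rangle$.
\end{lemma}
\begin{proof}
The mapping $h=fL_x^{-i}$ fixes $1$ and $x$, hence all of $\langle x\rangle$, so it commutes with $L_a$, $R_a$ and $L_x$. In particular, $f=hL_x^i$ commutes with $L_x$. This conclusion applies to $L_a$ and $R_a$ in place of $f$. Hence both $h$ and $L_x$ commute with $L_a$ and $R_a$, and so does $f$.
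\end{proof}

\begin{lemma}\label{Lm:AAIP}
We have $(xy)^{-1}=y^{-1}x^{-1}$ for all $x$, $y\in Q$.
\end{lemma}
\begin{proof}
Let $w=(y^{-1}x^{-1})^{-1}$, $z=wx^{-1}$ and $h=R_{x^{-1}}L_wR_z^{-1}$. Then $1h=1$, $wh=w$ and $y^{-1}h=z^{-1}$. Thus $yh=z$, and \eqref{Eq:Aut} gives $R_yh=hR_z=R_{x^{-1}}L_w$. Applying this to $x$, we get $(xy)h=w=wh$, so $xy=w$.
\end{proof}

\section{Flat elements}\label{Sc:Flat}

Call $x\in Q$ \emph{flat} if $R_xR_{x^{-1}}=1_G$. Inner mappings, being automorphisms, send flat elements to flat elements.

\begin{lemma}\label{Lm:Flat}
Let $x$, $y\in Q$ be flat. Then
\begin{enumerate}
\item[(i)] $R_{x^i}=R_x^i$ and $L_{x^i}=L_x^i$ for every integer $i$, so all powers of $x$ are flat,
\item[(ii)] $\langle x,y\rangle$ is a group.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $v\in Q$, the equation $vx\cdot c=v\cdot xc$ holds with $c=x^{-1}$. By Lemma \ref{Lm:Assoc} it holds with every $c\in\langle x\rangle$. Thus $R_xR_{x^i}=R_{x^{i+1}}$ for all $i$, and $R_{x^i}=R_x^i$ follows. By Lemma \ref{Lm:AAIP}, inversion conjugates $R_a$ to $L_{a^{-1}}$, which gives the rest of (i).

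If $a$, $b$, $c\in\{x,y\}$, then two of them coincide, so $ab\cdot c=a\cdot bc$ by (i) or by flexibility. Lemma \ref{Lm:Assoc} now yields (ii).
\end{proof}

Our source of flat elements is a suitably bracketed commutator:

\begin{proposition}\label{Pr:Flat}
Let $x$, $y\in Q$ be arbitrary, and let $m=(xy\cdot x^{-1})/y$. Then $R_mR_q=R_{mq}$ for every $q\in\langle x,y\rangle$. In particular, $m$ is flat.
\end{proposition}
\begin{proof}
For $a$, $b\in Q$, define
\begin{displaymath}
    \Phi_b(a)=R_b^{-1}R_{(a/b)^{-1}},\qquad\text{that is,}\qquad v\Phi_b(a)=(v/b)(a/b)^{-1}.
\end{displaymath}
(In a group this is $va^{-1}$, regardless of $b$.) We have $\Phi_b(1)=1_G$, and Lemma \ref{Lm:AAIP} gives the symmetry
\begin{equation}\label{Eq:Symmetry}
    (v\Phi_b(a))^{-1}=a\Phi_b(v).
\end{equation}
So $\Phi_b(a)$ maps $1$ to $a^{-1}$. It also maps $a$ to $1$, and hence it commutes with $L_a$ and $R_{a^{-1}}$ by Lemma \ref{Lm:Shift}.

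Put $z=xy\cdot x^{-1}$ and $E=\{a\in Q;\;\Phi_y(a)=\Phi_z(a)\}$. By \eqref{Eq:Symmetry}, $E$ is the set of common fixed points of the mappings $\Phi_y(v)\Phi_z(v)^{-1}$, $v\in Q$. Since $1\in E$, these mappings are inner, so $E$ is a subloop.

Suppose that some $h\in H$ fixes $a$, maps $y$ to $z$, and commutes with $\Phi_y(a)$. Then $\Phi_y(a)=\Phi_y(a)^h=\Phi_{yh}(ah)=\Phi_z(a)$ by \eqref{Eq:Aut}, so $a\in E$. By the first paragraph, these requirements are met by
\begin{align*}
    h&=L_xR_{x^{-1}}&&\text{when }a=x,\\
    h&=\Phi_y(xy)L_{xy}=R_y^{-1}R_{x^{-1}}L_{xy}&&\text{when }a=xy.
\end{align*}
Therefore $E$ contains $\langle x,xy\rangle=\langle x,y\rangle$. In other words,
\begin{displaymath}
    R_zR_y^{-1}R_{(a/y)^{-1}}=R_{(a/z)^{-1}}\qquad\text{for all }a\in\langle x,y\rangle.
\end{displaymath}
Taking $a=q^{-1}y$, we see that $R_zR_y^{-1}R_q$ is a right translation for every $q\in\langle x,y\rangle$. A right translation is determined by its value at $1$. So $q=1$ gives $R_zR_y^{-1}=R_{z/y}=R_m$, and then $R_mR_q=R_{mq}$ for every $q\in\langle x,y\rangle$. The case $q=m^{-1}$ shows that $m$ is flat.
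\end{proof}

\begin{corollary}\label{Cr:Exists}
If $Q\ne\{1\}$, then $Q$ has a flat element other than $1$.
\end{corollary}
\begin{proof}
By Proposition \ref{Pr:Flat}, we may assume that $xy\cdot x^{-1}=y$ for all $x$, $y\in Q$. Using this identity twice, we get $y(xy)^{-1}=(xy\cdot x^{-1})(xy)^{-1}=x^{-1}$. Lemma \ref{Lm:AAIP} turns this into $xy\cdot y^{-1}=x$, so every $y\in Q$ is flat.
\end{proof}

\begin{corollary}\label{Cr:Nilpotent}
Let $Q$ be finite, and let $p$ be a prime such that every flat element has $p$-power order. Then the subgroup $\langle R_x,R_y\rangle$ of $G$ is nilpotent whenever $x$, $y$ are flat.
\end{corollary}
\begin{proof}
By Lemma \ref{Lm:Flat}, $S=\langle x,y\rangle$ is a group. Let
\begin{displaymath}
    M=\{a\in S;\;R_aR_q=R_{aq}\text{ for all }q\in S\},
\end{displaymath}
where the translations act on all of $Q$. For $a$, $b\in M$ and $q\in S$ we have $R_{ab}R_q=R_aR_bR_q=R_{abq}$, so $M$ is a subgroup of $S$. For $s\in S$, the automorphism $T_s$ of $Q$ preserves $S$ and hence $M$, so $M$ is normal in $S$. Its elements are flat, so it is a $p$-group. By Proposition \ref{Pr:Flat}, $xyx^{-1}y^{-1}\in M$. Thus $S/M$ is an abelian group generated by two $p$-elements, and $S$ is a $p$-group.

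The group $\langle R_x,R_y\rangle$ preserves $S$ and induces on it the right regular representation of $S$. The kernel of this action fixes $1$, $x$ and $y$, so it is central in $\langle R_x,R_y\rangle$. A central extension of a finite $p$-group is nilpotent.
\end{proof}

\section{Conjugates of flat translations}\label{Sc:Conj}

We will need two identities that do not involve flatness.

\begin{lemma}\label{Lm:Identities}
Let $x$, $u$, $v\in Q$ and $f\in G$. Then
\begin{enumerate}
\item[(i)] $1R_x^f=(1f)^{-1}\cdot xf$, and this element lies in the orbit $xH$,
\item[(ii)] $(u\cdot xv)[L_u,R_x][L_x,R_v]=ux\cdot v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $a=(1f)^{-1}$ and $h=fL_a\in H$. By \eqref{Eq:Aut}, $R_x^f=L_aR_{xh}L_a^{-1}$, and this maps $1$ to $xh=a\cdot xf$.

For (ii), we compute
\begin{align*}
    (u\cdot xv)[L_u,R_x]&=(xv)R_x^{-1}L_uR_x=(u\cdot vT_x^{-1})R_x,\\
    (ux\cdot v)[L_x,R_v]^{-1}&=(ux)L_x^{-1}R_vL_x=(uT_x\cdot v)L_x.
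\end{align*}
The right sides agree because $R_x=T_xL_x$ and $T_x$ is an automorphism.
\end{proof}

In a group, $L_x$ commutes with every conjugate of $R_x$. In the next proof we correct $L_x$ by an inner mapping, so that it commutes with $R_x$ and with one particular conjugate of $R_x$.

\begin{proposition}\label{Pr:Conjugates}
Let $x\in Q$ be flat, $A=R_x$, $g$ a conjugate of $A$ in $G$, and $B=A^g$. If $g\in\langle A,A^B\rangle$, then $B=A^{R_c}$ for some flat $c\in Q$.
\end{proposition}
\begin{proof}
Put $c=1g$, $u=c^{-1}$ and $v=x\backslash(xg)=1L_xgL_x^{-1}$. Since $g$ and $L_xgL_x^{-1}$ are conjugates of $R_x$, Lemma \ref{Lm:Identities}(i) shows that $c$ and $v$ lie in $xH$, so they are flat. By Lemma \ref{Lm:Flat}, $\langle x,c\rangle$ and $\langle x,v\rangle$ are groups. Consequently,
\begin{equation}\label{Eq:Fix}
    [L_u,R_x]\text{ fixes }\langle x,c\rangle\text{ pointwise},\qquad [L_x,R_v]\text{ fixes }\langle x,v\rangle\text{ pointwise}.
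\end{equation}
Hence $\mu=[L_u,R_x][L_x,R_v]$ fixes $1$ and $x$, and commutes with $L_x$ and $R_x$. Let $\alpha=L_x\mu$. Then $1\alpha=x$, and $\alpha$ commutes with $A$. We claim that $\alpha$ also commutes with $A^B$.

For an integer $i$, put $u_i=ux^i$, $v_i=x^{-i}v$ and $e_i=u_i\cdot xv_i$. The mapping $L_{u_i}L_u^{-1}$ sends $1$ to $x^i$ and $x$ to $x^{i+1}$, so it commutes with $R_x$ by Lemma \ref{Lm:Shift}. Likewise, $R_{v_i}R_v^{-1}$ sends $1$ to $x^{-i}$ and $x$ to $x^{1-i}$, so it commutes with $L_x$. Therefore $[L_{u_i},R_x]=[L_u,R_x]$ and $[L_x,R_{v_i}]=[L_x,R_v]$, and Lemma \ref{Lm:Identities}(ii) yields
\begin{displaymath}
    e_i\mu=u_ix\cdot v_i=e_{i+1}.
\end{displaymath}
Next, apply Lemma \ref{Lm:Identities}(i) with $f=gL_x^{-i}$. By Lemmas \ref{Lm:Flat}(i) and \ref{Lm:AAIP},
\begin{displaymath}
    x^iBL_x^{-i}=1R_x^f=(x^{-i}c)^{-1}(x^{-i}\cdot xv)=e_i.
\end{displaymath}
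Combining the two formulas, we obtain
\begin{displaymath}
    x^iB\alpha=e_iL_x^{i+1}\mu=e_{i+1}L_x^{i+1}=x^{i+1}B.
\end{displaymath}
Thus $B\alpha B^{-1}$ sends $1$ to $x$ and $x$ to $x^2$. By Lemma \ref{Lm:Shift} it commutes with $A$, and the claim follows.

As $g\in\langle A,A^B\rangle$, we conclude that $\alpha$ commutes with $g$. Then
\begin{displaymath}
    (xc)\mu=c\alpha=1g\alpha=1\alpha g=xg=xv.
\end{displaymath}
By \eqref{Eq:Fix}, the first factor of $\mu$ fixes $xc$ and the second fixes $xv$. Hence $xc=xv=xg$. So $gR_c^{-1}$ fixes $1$ and $x$ and commutes with $A$, which means that $B=A^g=A^{R_c}$.
\end{proof}

Recall that the \emph{Fitting subgroup} $F(K)$ of a finite group $K$ is its largest nilpotent normal subgroup. For $g$, $a\in K$, let $[g,{}_0\,a]=g$ and $[g,{}_{n+1}\,a]=[[g,{}_n\,a],a]$. The following classical theorem is from \cite{Ba}; see also \cite[Satz III.6.15]{Hu}.

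\begin{theorem}[Baer]\label{Th:Baer}
Let $K$ be a finite group and $a\in K$. If for every $g\in K$ there is an $n$ such that $[g,{}_n\,a]=1$, then $a\in F(K)$.
\end{theorem}

\begin{corollary}\label{Cr:Fitting}
Let $Q$ be finite, and let $p$ be a prime such that every flat element has $p$-power order. Then $R_x\in F(G)$ for every flat $x\in Q$.
\end{corollary}
\begin{proof}
Let $A=R_x$. Given $g_0\in G$, define $g_{n+1}=A^{g_n}$ for $n\ge 0$. Since $[f,A^{-1}]=A^fA^{-1}$ for every $f\in G$, induction gives
\begin{displaymath}
    [g_0,{}_n\,A^{-1}]=A^{n-1}g_nA^{-n}\qquad\text{for all }n\ge 1.
\end{displaymath}
The subgroups $W_n=\langle A,g_n\rangle$ form a descending chain, so $W_n=W_{n+2}$ for some $n\ge 1$. Proposition \ref{Pr:Conjugates} then applies with $g=g_n$, $B=g_{n+1}$ and $A^B=g_{n+2}$. It shows that $W_{n+1}\le\langle R_x,R_c\rangle$ for some flat $c$, so $W_{n+1}$ is nilpotent by Corollary \ref{Cr:Nilpotent}.

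Both $A^{-1}$ and $[g_0,{}_{n+1}\,A^{-1}]$ lie in $W_{n+1}$, and hence $[g_0,{}_k\,A^{-1}]=1_G$ for large $k$. By Theorem \ref{Th:Baer}, $A^{-1}\in F(G)$.
\end{proof}

\section{Normal subgroups of the multiplication group}\label{Sc:Normal}

Recall that a transitive permutation group is \emph{primitive} if its only invariant partitions are the two trivial ones. In a primitive group on more than one point, point stabilizers are maximal subgroups, and nontrivial normal subgroups are transitive. Simplicity enters through \cite[Theorem 8]{Al}:

\begin{proposition}[Albert]\label{Pr:Albert}
The multiplication group of a simple loop is primitive.
\end{proposition}

\begin{lemma}\label{Lm:Criterion}
Let $Q$ be simple, and let $N$ be a normal subgroup of $G$ with a nontrivial centralizer $C_G(N)$. If $R_z\in N$ for some $z\ne 1$, then $Q$ is a group.
\end{lemma}
\begin{proof}
The subgroup $C_G(N)$ is normal in $G$, hence transitive by Proposition \ref{Pr:Albert}. It preserves the set of fixed points of each element of $N$, so $1_G$ is the only element of $N$ with a fixed point. For every $y\in Q$, the commutator $[L_y,R_z]$ lies in $N$ and fixes $yz$, so it is trivial. Thus $z$ belongs to
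\begin{displaymath}
    \{c\in Q;\;ab\cdot c=a\cdot bc\text{ for all }a,\,b\in Q\}.
\end{displaymath}
This set is a subloop by Lemma \ref{Lm:Assoc}, and it is normal because all automorphisms of $Q$ preserve it. By simplicity it equals $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Let $Q\ne\{1\}$ be finite and simple. Since powers of flat elements are flat, either all flat elements have $p$-power order for a single prime $p$, or there are two flat elements of distinct prime orders.

In the first case, choose a flat $z\ne 1$ by Corollary \ref{Cr:Exists}. By Corollary \ref{Cr:Fitting}, $N=F(G)$ contains $R_z$. A nontrivial nilpotent group has a nontrivial center, so $Q$ is a group by Lemma \ref{Lm:Criterion}.

In the second case, let $y$, $z$ be flat elements of distinct prime orders, and let $N=\langle R_w;\;w\in zH\rangle$. The normalizer of $N$ in $G$ contains $H$ by \eqref{Eq:Aut}, and it contains $R_z\notin H$. Since $H$ is maximal, $N$ is normal in $G$. Every $w\in zH$ is flat and has the same order as $z$. By Lemma \ref{Lm:Flat}(ii), $\langle y,w\rangle$ is a group, so $[L_y,R_w]$ fixes $1$, $y$ and $w$, and commutes with $L_y$ and $R_w$. Hence
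\begin{displaymath}
    [L_y,R_w]^n=[L_y^n,R_w]=[L_y,R_w^n]\qquad\text{for every integer }n.
\end{displaymath}
By Lemma \ref{Lm:Flat}(i), the order of $[L_y,R_w]$ divides the orders of both $y$ and $w$, so $[L_y,R_w]=1_G$. Thus $1_G\ne L_y\in C_G(N)$, and Lemma \ref{Lm:Criterion} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cr:Main}]
The first sentence is a special case of Theorem \ref{Th:Main}. For the second, let $Q$ be a finite commutative automorphic loop, and use induction on $|Q|$. If $Q$ is simple, it is an abelian group by Theorem \ref{Th:Main}. Otherwise it has a normal subloop $S$ with $1<|S|<|Q|$. Every inner mapping of $S$ or of $Q/S$ is induced by one of $Q$, so both loops are commutative and automorphic. By induction they are solvable, and hence so is $Q$.
\end{proof}

\end{document}
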